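\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\logs}{\mathscr{L}og}
\newcommand{\mcH}{\mathcal{HH}}
\newcommand{\mls}{\mathscr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
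\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Ols}{\mathrm{O}}
\newcommand{\Rog}{\mathrm{R}}
\newcommand{\Gab}{\mathrm{G}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\lra}{\longrightarrow}

\title[Hochschild homology of log schemes]{The HKR isomorphism and the comparison of Hochschild homologies for log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Olsson's logarithmic Hochschild homology, extended to all morphisms of fine log schemes, is the right Kan extension of the classical theory from strict morphisms, and that its HKR isomorphism characterizes log smoothness. We then determine exactly when it agrees with the theory of Rognes. When it does not, we find the first degree in which the two differ and decide whether they differ in infinitely many degrees.
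\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article we find the exact range of validity of two statements about the Hochschild homology of log schemes: the Hochschild--Kostant--Rosenberg (HKR) isomorphism, and the agreement of the definition by stacks with the definition by resolutions.

\subsection{}
Let $f\colon X\to S$ be a morphism of fine log schemes. For log flat $f$, Olsson \cite{O26} defines a complex $\mcH^{\Ols}_{X/S}$, together with cyclic homology groups, by viewing $X$ as a scheme over the stack $\logs_S$ of log structures. He proves that the HKR map
$$
\epsilon^{\Ols}\colon \Omega^*_{X/S}\lra \pi_*\mcH^{\Ols}_{X/S}
$$
from the log differential forms is an isomorphism if $f$ is log smooth. A second complex $\mcH^{\Rog}_{X/S}$ is due to Rognes \cite{R}. Binda, Lundemo, Park, and {\O}stv{\ae}r \cite{BLPO} prove that its HKR map $\epsilon^{\Rog}$ is an isomorphism under the stronger hypothesis of derived log smoothness. It is suggested in \cite[Section~1.1]{O26} that there is a map from the second theory to the first, that it is an isomorphism for integral $f$, and that the second theory is a Kan extension of the first. Hablicsek, Herr, and Leonardi \cite{HHL} ask whether the two agree in low degrees, and report an argument of Park for the case where the two log cotangent complexes of \cite{O05} coincide.

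The closest earlier work is the thesis of Stahl \cite{St}. For Noetherian fs log schemes of finite dimension, Stahl extends Olsson's complex to non-flat morphisms and constructs a comparison map of filtered complexes. Its graded pieces are the shifted exterior powers of the map from Gabber's cotangent complex $L^{\Gab}_{X/S}$ to Olsson's, so the known results on that map carry over. These give agreement for integral morphisms \cite[Corollary~8.34]{O05}, in low degrees \cite[Theorem~8.32]{O05}, under toric flatness hypotheses \cite[Section~3.4]{Lo}, and after dividing Nisnevich sheafification. Stahl also conjectures that, for sufficiently nice $f$, Rognes's theory is given by the self-intersection of the diagonal over a derived version of $\logs_S$. The analogous statement for the cotangent complex is due to Zhang \cite{Z}.

\subsection{}
We give conditions which are necessary as well as sufficient. The starting point is a universal property, which also takes care of products and of the circle action. We write $HH^{\Ols}(X/S)$ and $HH^{\Rog}(X/S)$ for the derived global sections of the two complexes.

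\begin{thm}\label{T:A}
Olsson's complex, with its product and circle action, extends to all morphisms of fine log algebraic spaces and has the following properties.
\begin{enumerate}
\item $HH^{\Ols}$ is the right Kan extension of ordinary Hochschild homology from strict morphisms. In particular, it is functorial for all commutative squares, and there is an essentially unique natural $S^1$-equivariant map of algebras
$$
c\colon \mcH^{\Rog}_{X/S}\lra \mcH^{\Ols}_{X/S}
$$
which is the identity for strict morphisms.
\item Over a pre-log ring with fine monoid, $HH^{\Rog}$ is the left Kan extension of $HH^{\Ols}$ from free pre-log algebras.
\item For every $f$, the complex $\mcH^{\Rog}_{X/S}$ is the structure sheaf of the derived self-intersection of the diagonal of $X$ over the derived enhancement $\bR\logs_S$ of $\logs_S$ defined in Section~\ref{P:RLog}.
\end{enumerate}
\end{thm}

\subsection{}\label{P:nu}
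For the rest of the introduction, let $X$ and $S$ be schemes with $S$ locally Noetherian, and let $x\in X$. After passing to \'etale neighborhoods, $f$ is given by a map of pre-log rings $(R,Q)\to(A,P)$ with $Q$ and $P$ fine and $Q^{\gp}\to P^{\gp}$ injective. Let $w$ be the image of $x$ in
$$
W:=\Sp(R)\times_{\Sp(\Z[Q])}\Sp(\Z[P]),
$$
and set
$$
E_i:=\Tor_i^{\Z[Q]}(R,\Z[P])_w,\qquad \nu(x):=\inf\{i\geq 1\mid E_i\neq 0\}\in\{1,2,\dots,\infty\}.
$$
Let $\mathcal J$ be the homotopy fiber of $c$. The next theorem shows in particular that $\nu(x)$ does not depend on the chart.

\begin{thm}\label{T:B}
\leavevmode
\begin{enumerate}
\item The map $c$ is an isomorphism at $x$ if and only if $\nu(x)=\infty$. If $n=\nu(x)$ is finite, then $\pi_i\mathcal J_x=0$ for $i<n+2$, and $\pi_{n+2}\mathcal J_x$ is the base change of $E_n$ to $\mls O_{X,x}$, which is nonzero. In particular, $c$ is always bijective in degrees at most $2$ and surjective in degree $3$.
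\item If $X$ is quasi-compact and quasi-separated and $\nu=\infty$ everywhere, then $c$ induces isomorphisms on cyclic, negative cyclic, and periodic cyclic homology. If $X$ is affine and $n=\min_x\nu(x)$ is finite, then the first nonzero relative group of the map on cyclic homology lies in degree $n+2$.
\item The morphism $f$ is integral at $x$ if and only if the comparison map for the fiber $X_s\to s$, where $s=f(x)$, is an isomorphism at $x$. In this case $c$ is an isomorphism above $x$ after every strict base change.
\item Over any field, every integer $n\geq1$ occurs as $\nu(x)$ for a finite Kummer log \'etale morphism of reduced fs log schemes of finite type.
\end{enumerate}
\end{thm}

\subsection{}
Our last theorem contains the converse to the HKR isomorphism for both theories and describes $c$ in high degrees. Call $x$ \emph{exceptional} if $k(x)$ has characteristic $0$ and the homology of $k(x)\otimes L^{\Gab}_{X/S}$ is finite-dimensional, lies in even degrees, and does not lie entirely in degree $0$. Such points exist (Example~\ref{E:blowup}).

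\begin{thm}\label{T:C}
Assume that $f$ is locally of finite type, and let $e$ be the dimension of the fiber of $\Omega^1_{X/S}$ at $x$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $f$ is log smooth at $x$;
\item $\epsilon^{\Ols}$ is an isomorphism at $x$;
\item $\pi_i\mcH^{\Ols}_{X/S,x}$ vanishes for one even and one odd value of $i\geq0$;
\item $\pi_{e+2}\mcH^{\Ols}_{X/S,x}=0$.
\end{enumerate}
\item The map $\epsilon^{\Rog}$ is an isomorphism at $x$ if and only if $f$ is log smooth at $x$ and $\nu(x)=\infty$.
\item Suppose that $x$ is not exceptional. If $c$ is bijective at $x$ in all large degrees, then it is an isomorphism at $x$. If $\mcH^{\Rog}_{X/S,x}$ is bounded, then $\epsilon^{\Rog}$ is an isomorphism at $x$.
\item If $x$ is exceptional, then $f$ is log smooth at $x$, both complexes are bounded at $x$, and $\nu(x)<\infty$. Thus both implications in {\rm(iii)} fail.
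\item An exact morphism has no exceptional points.
\end{enumerate}
\end{thm}

So for exact morphisms, and for all morphisms at points of positive residue characteristic, the two theories either agree or differ in infinitely many degrees.

\begin{rem}
Tor-independence of a chart appears as a sufficient condition already in \cite{O05}. For log flat $f$, the implication (c)$\Rightarrow$(a) above can be deduced by descent from a theorem of Avramov and Iyengar on flat algebras \cite{AI}, which extends results over a field in \cite{AV,BACH}. Section~\ref{S:acyclic} adapts the methods of these papers to non-flat algebras over a derived base.

Theorem~\ref{T:A}(iii) proves Stahl's conjecture for all $f$, with $\bR\logs_S$ defined as a derived fiber product. We have not compared this stack with the moduli stacks of \cite{Z}, and we do not treat topological Hochschild homology.
\end{rem}

\subsection{Conventions}
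Log structures on spaces and stacks are fine, and sheaves are taken in the \'etale topology. Complexes are indexed homologically, and $\pi_i$ denotes homology. A complex is \emph{$m$-connective} if $\pi_i=0$ for $i<m$, and \emph{bounded} if $\pi_i=0$ for $|i|\gg0$. Tensor products, exterior powers, limits, and fibers are derived. An animated ring is a simplicial commutative ring up to weak equivalence. For a map $R\to A$ of such rings, $HH(A/R)=A\otimes_{A\otimes_RA}A$. Global Hochschild complexes are regarded as $E_\infty$-algebras over $\Z$ with $S^1$-action. Set-theoretic issues are handled by bounding cardinalities.

\section{Log rings and stacks}

\subsection{}
The algebraic stack $\logs_S$ of \cite{O03} classifies, over an $S$-scheme $T$, the morphisms from $M_S|_T$ to a fine log structure. It carries a tautological log structure, and $f$ factors as a strict morphism $X\to\logs_S$ followed by $\logs_S\to S$. The morphism $f$ is log smooth if and only if $X\to\logs_S$ is smooth \cite[Theorem~4.6]{O03}, and $\Omega^1_{X/S}=\Omega^1_{X/\logs_S}$.

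\subsection{}\label{P:chart}
By a \emph{chart} for $f$ we mean a map of pre-log rings $\bR=(R,Q)\to\bA=(A,P)$ inducing $f$, with $Q$ and $P$ fine and $Q^{\gp}\to P^{\gp}$ injective. Charts exist \'etale locally. Indeed, to achieve injectivity one can replace $Q\to P$ by the diagonal map $Q\to P\oplus Q^{\gp}$, where $Q^{\gp}$ maps trivially to $M_X$. Given a chart, set
$$
G:=P^{\gp}/Q^{\gp},\qquad B:=R\otimes_{\Z[Q]}\Z[P],\qquad B_0:=\pi_0B.
$$
Thus $W=\Sp(B_0)$ and $E_i=(\pi_iB)_w$. Let $\Theta$ be the stack quotient of $W$ by the group $\Sp(\Z[G])$. The map $X\to\logs_S$ factors as
$$
X\lra W\lra\Theta\lra\logs_S,
$$
and the last arrow is \'etale \cite[Corollary~5.25]{O03}. In particular, $W$ is flat over $\logs_S$.

\subsection{}\label{P:Rognes}
We use the following facts about a map $\bR=(R,Q)\to\bA=(A,P)$ of animated pre-log rings; see \cite[Section~8]{O05} and \cite[Sections~3 and~5]{BLPO}.

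Gabber's complex $L^{\Gab}_{\bA/\bR}$ is the pushout of
$$
L_{A/R}\longleftarrow A\otimes_{\Z[P]}L_{\Z[P]/\Z[Q]}\lra A\otimes_\Z\cofib(Q^{\gp}\to P^{\gp}).
$$
It has transitivity triangles. For discrete rings and integral monoids, it does not change on passing to associated log structures. By the formula, it equals $L_{A/R}$ if $Q=P$, and it equals the right-hand term if $A=R\otimes_{\Z[Q]}\Z[P]$.

Rognes's complex $HH^{\Rog}(\bA/\bR)$ is the base change of $HH(A/R)$ along the map of monoid rings from the cyclic bar construction of $P$ over $Q$ to its repletion. It is an animated ring with circle action, and it equals $HH(A/R)$ if $Q=P$. It is functorial in the arrow $\bR\to\bA$ and commutes with sifted colimits. It has a natural descending filtration by $A$-modules whose $i$th step is $i$-connective and whose $i$th graded piece is $(\bigwedge^iL^{\Gab}_{\bA/\bR})[i]$; see \cite[Theorem~1.1]{BLPO}. For the \emph{free} $\bR$-algebras
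$$
\left(R[x_1,\dots,x_a,y_1,\dots,y_b],\ Q\oplus\N^a\right)
$$
over a discrete $\bR$ this is the Postnikov filtration, and in general it is obtained from that case by left Kan extension. In particular, $\pi_1HH^{\Rog}=\Omega^1_{\bA/\bR}$, and the product gives the map $\epsilon^{\Rog}$.

\begin{lem}\label{L:inv}
\leavevmode
\begin{enumerate}
\item If a commutative square induces an equivalence $A'\otimes_AL^{\Gab}_{\bA/\bR}\to L^{\Gab}_{\bA'/\bR'}$, then it induces an equivalence $A'\otimes_AHH^{\Rog}(\bA/\bR)\to HH^{\Rog}(\bA'/\bR')$.
\item The natural map $R\otimes_{HH^{\Rog}(\bR/\Z)}HH^{\Rog}(\bA/\Z)\to HH^{\Rog}(\bA/\bR)$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The map in (i) is an equivalence on graded pieces, so its cofiber is $i$-connective for all $i$. Both sides of (ii) commute with sifted colimits, so we may assume that $\bR$ is free over $\Z$ and $\bA$ is free over $\bR$. Then $\Omega^*_{\bA/\Z}$ is free over $\Omega^*_{\bR/\Z}$, and its base change to $R$ is $\Omega^*_{\bA/\bR}$.
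\end{proof}

\subsection{}\label{P:sheaf}
The complex $\mcH^{\Rog}_{X/S}$ is obtained by applying $HH^{\Rog}$ to sections of $(f^{-1}\mls O_S,f^{-1}M_S)\to(\mls O_X,M_X)$ and sheafifying. It is functorial for commutative squares of log algebraic spaces. For a chart, the map
$$
\mls O_X\otimes_AHH^{\Rog}(\bA/\bR)\lra\mcH^{\Rog}_{X/S}
$$
is an equivalence, by Lemma~\ref{L:inv}(i) applied to stalks. Hence $\mcH^{\Rog}_{X/S}$ is quasi-coherent, its global sections on a chart are $HH^{\Rog}(\bA/\bR)$, and for strict $f$ it is the ordinary Hochschild complex.

\section{Hochschild homology without flatness}

\subsection{}
Let $\Ar$ be the category whose objects are morphisms $U\to T$ of algebraic spaces, written $U/T$, and whose morphisms are commutative squares. Call $\{U_i/T_i\to U/T\}$ a covering if all the maps $U_i\to U$ and $T_i\to T$ are \'etale and the $U_i$ cover $U$. The $T_i$ need not cover $T$.

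The Hochschild complex $\mcH_{U/T}$ is connective and quasi-coherent. It commutes with flat base change on $T$ and with \'etale localization on $U$ and $T$ (compare \cite{WG} and Lemma~\ref{L:inv}). Hence $HH(U/T):=R\Gamma(U,\mcH_{U/T})$ is a sheaf on $\Ar$. For a presheaf of groupoids $h$ on $\Ar$, set
$$
HH(h):=\lim_{U/T\to h}HH(U/T).
$$
This functor takes homotopy colimits to limits, and it inverts every map which becomes an equivalence after sheafification.

\begin{defn}
Let $X\to\mls S$ be a morphism from an algebraic space to an algebraic stack, and let $h_{X/\mls S}$ be the presheaf of $2$-commutative squares $U/T\to X/\mls S$. We set $HH(X/\mls S):=HH(h_{X/\mls S})$, and we let $\mcH_{X/\mls S}$ be the sheaf of $\mls O_X$-algebras $V\mapsto HH(V/\mls S)$. For a morphism of log algebraic spaces, we set $\mcH^{\Ols}_{X/S}:=\mcH_{X/\logs_S}$.
\end{defn}

\begin{prop}\label{P:descent}
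For an algebraic space $T$ over $\mls S$, write $X_T:=X\times_{\mls S}T$.
\begin{enumerate}
\item If $T_\bullet$ is the \v{C}ech nerve of a smooth cover $T_0\to\mls S$, then $HH(X/\mls S)\simeq\Tot HH(X_{T_\bullet}/T_\bullet)$.
\item The complex $\mcH_{X/\mls S}$ is connective and quasi-coherent. For every flat $T\to\mls S$, the natural map from its pullback to $X_T$ to $\mcH_{X_T/T}$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
On an object $U/T$, the map $h_{X_{T_0}/T_0}\to h_{X/\mls S}$ is a base change of $\Hom(T,T_0)\to\Hom(T,\mls S)$. Its \v{C}ech nerve is therefore $h_{X_{T_\bullet}/T_\bullet}$. It is locally surjective because smooth covers have sections \'etale locally. This proves (i).

The face maps of $T_\bullet$ are flat, and the degeneracies are sections of face maps. So the complexes $\mcH_{X_{T_\bullet}/T_\bullet}$ are compatible with all pullbacks and descend to a quasi-coherent complex on $X$. By (i), applied to all \'etale $V\to X$, this complex is $\mcH_{X/\mls S}$. This gives (ii) for $T=T_0$. The general case can be checked over $T\times_{\mls S}T_0$, which is flat over both $T$ and $T_0$.
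\end{proof}

\subsection{}
By descent, $\pi_*\mcH_{X/\mls S}$ is a strictly graded-commutative algebra with $\pi_0=\mls O_X$ and $\pi_1=\Omega^1_{X/\mls S}$. This defines the HKR map. For $X$ quasi-compact and quasi-separated, we define cyclic, negative cyclic, and periodic cyclic homology as the homology of the $S^1$-homotopy orbits, homotopy fixed points, and Tate construction of $HH(X/\mls S)$, and likewise for $HH^{\Rog}$. The circle action gives the Connes operator and the SBI sequence as usual.

In the flat setting of \cite{O26} this recovers the definitions given there. Indeed, for a smooth affine hypercover $S_\bullet\to\mls S$, the cyclic bar complexes represent $\mcH_{X_{S_\bullet}/S_\bullet}$ by flatness. By Proposition~\ref{P:descent}(ii), they descend to $\mcH_{X/\mls S}$, compatibly with the circle action. Since $HH(X/\mls S)$ is $m$-connective for some $m$, the product total complex used in \cite[Section~8]{O26} computes its homotopy orbits.

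\section{A universal property}

\subsection{}\label{P:strict}
Let $\Ar^{\log}$ be the category of morphisms of fine log algebraic spaces, and let $\Ar^{\str}$ be the full subcategory of strict morphisms. Note that for a morphism $U'/T'\to U/T$ in $\Ar^{\str}$, the map $T'\to T$ need not be strict. Define coverings in $\Ar^{\str}$ as before, using strict \'etale maps. The Hochschild homology of the underlying spaces is a sheaf on $\Ar^{\str}$, which we extend to presheaves by the same formula.

For a morphism $Y\to\mls Z$ from a log algebraic space to a log algebraic stack, let $h^{\log}_{Y/\mls Z}$ be the presheaf on $\Ar^{\str}$ of $2$-commutative squares of log morphisms. If $Y\to\mls Z$ is strict, forgetting log structures gives a natural map
\begin{equation}\label{E:forget}
HH(Y/\mls Z)\lra HH(h^{\log}_{Y/\mls Z}).
\end{equation}
It is an equivalence, because the proof of Proposition~\ref{P:descent}(i) computes both sides by the same totalization.

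\begin{thm}\label{T:Kan}
For every $X/S\in\Ar^{\log}$, the map $h^{\log}_{X/\logs_S}\to h^{\log}_{X/S}$ becomes an equivalence after sheafification. Consequently,
$$
HH^{\Ols}(X/S)\simeq\lim_{U/T\to X/S}HH(U/T),
$$
where the limit is over all commutative squares with $U\to T$ strict.
\end{thm}

\begin{proof}
For a log algebraic space $T$ over $S$, let $\Fac(T)$ be the groupoid of factorizations $M_S|_T\to N\to M_T$ of the structure map through a fine log structure $N$. This is the groupoid of liftings of $T\to S$ to a log morphism $T\to\logs_S$. Hence the fiber of our map over a square $U/T\to X/S$ is the fiber of the pullback functor
$$
\Fac(T)\lra\Fac(U)
$$
over the object $M_S|_U\to M_X|_U\to M_U$. We must show that this fiber is locally contractible.

Let $\bar u$ be a geometric point of $U$ with images $\bar t$ and $\bar s$. The \'etale neighborhoods $U'/T'$ of $\bar u$ in $U/T$ form a cofiltered category. The $U'$ and the $T'$ which occur are cofinal among the neighborhoods of $\bar u$ and $\bar t$. So it suffices to show that the functor between groupoids of germs $\Fac_{\bar t}\to\Fac_{\bar u}$ is an equivalence.

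Taking stalks identifies germs of fine log structures at $\bar t$ with integral log structures $N$ on the ring $\mls O_{T,\bar t}$ for which $\overline N:=N/\mls O_{T,\bar t}^*$ is finitely generated. This holds because such an $N$ has a fine chart, and fine monoids are finitely presented (see \cite[(2.9), (2.10)]{K}). For any morphism $N\to M_{T,\bar t}$ of such log structures, the map
$$
N\lra\overline N\times_{\overline M_{T,\bar t}}M_{T,\bar t}
$$
is a map of $\mls O^*_{T,\bar t}$-torsors over $\overline N$, and so an isomorphism. Conversely, for a local homomorphism $\overline N\to\overline M_{T,\bar t}$ of fine sharp monoids, this fiber product is an integral log structure with quotient $\overline N$. Therefore $\Fac_{\bar t}$ is equivalent to the groupoid of factorizations
$$
\overline M_{S,\bar s}\lra\overline N\lra\overline M_{T,\bar t}
$$
into local homomorphisms of fine sharp monoids. The same description applies to $\Fac_{\bar u}$, compatibly with pullback. Since $U\to T$ is strict, $\overline M_{T,\bar t}=\overline M_{U,\bar u}$, and the first assertion follows. The second then follows from \eqref{E:forget}.
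\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}\rm(i)]
The limit in Theorem~\ref{T:Kan} is the formula for the right Kan extension from $(\Ar^{\str})^{\mathrm{op}}$ to $(\Ar^{\log})^{\mathrm{op}}$. So a natural transformation from any functor to $HH^{\Ols}$ is the same as a transformation from its restriction to $\Ar^{\str}$ to $HH$. By Section~\ref{P:sheaf}, the restriction of $HH^{\Rog}$ is $HH$. This defines $c$, and evaluating on \'etale $X$-spaces gives the map of sheaves. The same universal property, without circle actions and applied to the functor $X/S\mapsto R\Gamma(X,\mls O_X)$, shows that $c$ is a map of $\mls O_X$-algebras.
\end{proof}

\section{Local description of the comparison map}

\subsection{}
Fix a chart, with the notation of Section~\ref{P:chart}, and let $\alpha\colon P\to A$ be the structure map. Write $\bar p$ for the class in $G$ of $p\in P$. Then
$$
U:=X\times_\Theta W=\Sp(A'),\qquad A':=A[G],
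$$
and the projection to $W$ is given by the map $B_0\to A'$ sending $p$ to $\alpha(p)[\bar p]$.

\begin{prop}\label{P:local}
The base change of $c$ along the faithfully flat map $A\to A'$ is the natural map
$$
HH(A'/B)\lra HH(A'/B_0).
$$
Moreover, $A'\otimes_AL^{\Gab}_{\bA/\bR}\simeq L_{A'/B}$.
\end{prop}

\begin{proof}
The scheme $W$ is flat over $\logs_S$, and $U\to X\times_{\logs_S}W$ is \'etale because $\Theta\to\logs_S$ is. By Proposition~\ref{P:descent}(ii), the square $U/W\to X/S$ identifies the pullback of $\mcH^{\Ols}_{X/S}$ with $\mcH_{U/W}$. Since $c$ is natural and $U\to W$ is strict, the pullback of $c$ is the map from the pullback of $\mcH^{\Rog}_{X/S}$ to $\mcH^{\Rog}_{U/W}$ induced by this square.

Set $\bA':=(A',P\oplus G)$, $\bB:=(B,P)$, and $\bB_0:=(B_0,P)$. The square is induced by the outer part of the diagram
$$
\xymatrix{
\bR\ar[r]\ar[d]&\bB\ar[r]&\bB_0\ar[d]^-{p\mapsto(p,\bar p)}\\
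\bA\ar[rr]^-{p\mapsto(p,0)}&&\bA'.}
$$
So the base change of $c$ is the composite
$$
A'\otimes_AHH^{\Rog}(\bA/\bR)\lra HH^{\Rog}(\bA'/\bB)\lra HH^{\Rog}(\bA'/\bB_0).
$$
By Section~\ref{P:Rognes}, we have $L^{\Gab}_{\bB/\bR}=B\otimes_\Z G$ and $L^{\Gab}_{\bA'/\bA}=A'\otimes_\Z G$. The map $A'\otimes_BL^{\Gab}_{\bB/\bR}\to L^{\Gab}_{\bA'/\bA}$ is induced by the identity of $G$, so it is an equivalence. By transitivity, it has the same cofiber as
$$
A'\otimes_AL^{\Gab}_{\bA/\bR}\lra L^{\Gab}_{\bA'/\bB},
$$
which is thus an equivalence too. By Lemma~\ref{L:inv}(i), so is the first arrow in the composite. Finally, the map $(A',P)\to\bA'$ given by $p\mapsto(p,\bar p)$ induces an isomorphism of associated log structures. Hence $L^{\Gab}_{\bA'/\bB}=L_{A'/B}$, and the same lemma identifies the second arrow with $HH(A'/B)\to HH(A'/B_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}\rm(ii)]
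For a free $\bR$-algebra we have $P=Q\oplus\N^a$, so $B=B_0$. By Proposition~\ref{P:local}, $c$ is an equivalence of functors on the full subcategory of free $\bR$-algebras. Since $HH^{\Rog}(-/\bR)$ commutes with sifted colimits, it is left Kan extended from this subcategory to all animated pre-log $\bR$-algebras.
\end{proof}

\subsection{}\label{P:localize}
Assume now that $R$ is Noetherian. The $B_0$-modules $\pi_iB$ are finitely generated, as one sees by resolving $\Z[P]$ by finite free modules over a polynomial ring over $\Z[Q]$. Let $C$ be the local ring of $U$ at the point $(x,1)$ of the unit section. The map $\mls O_{X,x}\to C$ is faithfully flat. The unit section gives a retraction of it, whose composite with $B_0\to C$ is the map given by the chart.

Replace $B$ by its localization at $w$, so that $\pi_iB=E_i$ and $B_0\to C$ is local. Then
$$
J:=C\otimes_{\mls O_{X,x}}\mathcal J_x
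$$
is the fiber of $HH(C/B)\to HH(C/B_0)$. Set $H:=HH(B_0/B)$, and let $I$ be the fiber of $H\to B_0$. Since $HH(C/B_0)=HH(C/B)\otimes_HB_0$, we have
\begin{equation}\label{E:J}
J\simeq HH(C/B)\otimes_HI.
\end{equation}

\begin{lem}\label{L:conn}
Suppose that $n=\nu(x)$ is finite. The fiber of $B_0\otimes_BB_0\to B_0$ is $(n+1)$-connective with $\pi_{n+1}=E_n$, and $I$ is $(n+2)$-connective with $\pi_{n+2}I=E_n$.
\end{lem}

\begin{proof}
The cofiber of $B\to B_0$ is $(n+1)$-connective with lowest homology $E_n$. After tensoring with $B_0$, the same holds for the cofiber of $B_0\to B_0\otimes_BB_0$. This map is a section of the multiplication, so its cofiber is the fiber of the multiplication. This proves the first claim. Repeating the argument with $B_0\otimes_BB_0$ in place of $B$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}\rm(i)--(iii)]
(i) If $\nu(x)=\infty$, then $B=B_0$ and $J=0$. Otherwise, \eqref{E:J} and Lemma~\ref{L:conn} show that $J$ is $(n+2)$-connective with $\pi_{n+2}J=\pi_0(C\otimes_{B_0}E_n)$. This module is nonzero by Nakayama's lemma. Faithful flatness gives the vanishing statement for $\mathcal J_x$, and base change along the retraction gives the formula for $\pi_{n+2}\mathcal J_x$.

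(ii) The first statement follows from (i) and the equivariance of $c$. If $X$ is affine, the lowest nonzero homology of $R\Gamma(X,\mathcal J)$ lies in degree $n+2$, since $\mathcal J$ is quasi-coherent. Taking $S^1$-homotopy orbits preserves the lowest homology group.

(iii) Here we use the chart itself again. After shrinking, we may invert the elements of $P$ and $Q$ which are units at $x$ and $s$, respectively. Then $f$ is integral at $x$ if and only if $Q\to P$ is integral. By \cite[Proposition~4.1]{K}, this is equivalent to the flatness of $\Z[Q]\to\Z[P]$, and also to the equational condition
\begin{equation}\label{E:integral}
\bigl((q_1+Q)\cap(q_2+Q)\bigr)+P=(q_1+P)\cap(q_2+P)\quad\text{for all }q_1,q_2\in Q.
\end{equation}
Flatness gives $B=B_0$ after every strict base change, so $c$ is then an isomorphism by Proposition~\ref{P:local}.

Conversely, suppose that $c$ is an isomorphism at $x$ for the fiber, and let $k=k(s)$. By (i), we have $\Tor_1^{k[Q]}(k,k[P])_w=0$. By the local criterion for flatness, $k[P]_w$ is flat over $k[Q]$. The two sides of \eqref{E:integral} therefore generate the same ideal of $k[P]_w$. Suppose that some $p$ lies in the right side but not in the left. The annihilator of $p$ modulo the left side is a proper monomial ideal of $k[P]$. All nonunits of $P$ vanish at $w$, so $p$ survives localization at $w$, which is a contradiction.
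\end{proof}

\section{Relation with the derived diagonal}

\subsection{}\label{P:RLog}
Let $\mls L^0:=\logs_{\Sp(\Z)}$, and let $\mls L^1$ be the algebraic stack of morphisms $M_0\to M_1$ of fine log structures. Let $p_i\colon\mls L^1\to\mls L^0$ be the map given by $M_i$. The map $p_1$ is \'etale and relatively Deligne--Mumford \cite[Section~2]{O05}, and
$$
\logs_S=S\times_{\mls L^0,p_0}\mls L^1.
$$
We define $\bR\logs_S$ to be the same fiber product formed in derived stacks. Its classical truncation is $\logs_S$.

For a morphism $Y\to\mls Z$ from an algebraic space to one of these stacks, consider the derived fiber product
$$
\mathcal L(Y/\mls Z):=Y\times_{Y\times_{\mls Z}Y}Y.
$$
This is the loop space of $Y$ relative to $\mls Z$, so it has a circle action. It is a derived algebraic space with truncation $Y$, and we view its structure sheaf as a sheaf on $Y$. If $\mls Z$ is classical, the natural map from this sheaf to $\mcH_{Y/\mls Z}$ is an equivalence, by smooth base change and Proposition~\ref{P:descent}(ii). The following is the precise form of Theorem~\ref{T:A}(iii).

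\begin{thm}
For every $f$ there are $S^1$-equivariant equivalences of algebras
$$
\mcH^{\Rog}_{X/S}\simeq f^{-1}\mls O_S\otimes_{f^{-1}\mcH^{\Ols}_{S/\Z}}\mcH^{\Ols}_{X/\Z}\simeq\mls O_{\mathcal L(X/\bR\logs_S)}.
$$
\end{thm}

\begin{proof}
Over $\Z$ we can use charts with $Q=0$, so $c$ is an equivalence for $X/\Z$ and $S/\Z$ by Proposition~\ref{P:local}. The first equivalence follows from the naturality of $c$ and Lemma~\ref{L:inv}(ii), applied to stalks.

The arrow $X/\bR\logs_S$ is the derived fiber product of the top row of the diagram
$$
\xymatrix{
S/S\ar[r]\ar@{=}[d]&S/\mls L^0\ar[d]&X/\mls L^1\ar[l]_-{(f,p_0)}\ar[d]\\
S/S\ar[r]&S/\Z&X/\Z.\ar[l]}
$$
The functor $\mathcal L$ commutes with fiber products, so
$$
\mls O_{\mathcal L(X/\bR\logs_S)}\simeq f^{-1}\mls O_S\otimes_{f^{-1}\mcH_{S/\mls L^0}}\mcH_{X/\mls L^1}.
$$
Give $\mls L^1$ the log structure $M_1$. The diagram is then a commutative diagram of morphisms of log stacks, and the three objects in its top row are strict. By \eqref{E:forget}, it suffices to show that the vertical maps induce equivalences on $HH(h^{\log})$, also after \'etale localization. For the middle one this is Theorem~\ref{T:Kan}. The right one factors through $(\mathrm{id},p_1)\colon X/\mls L^1\to X/\mls L^0$, so by the same theorem we only need $\mcH_{X/\mls L^0}\simeq\mcH_{X/\mls L^1}$. This follows from Proposition~\ref{P:descent}(ii): a smooth cover $T$ of $\mls L^1$ is smooth over $\mls L^0$, and $X\times_{\mls L^1}T\to X\times_{\mls L^0}T$ is \'etale.
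\end{proof}

\section{Interlude on acyclic closures}\label{S:acyclic}

\subsection{}
In this section $B$ is any animated ring such that $B_0=\pi_0B$ is Noetherian and local and each $\pi_iB$ is finitely generated over $B_0$. Let $B_0\to C$ be a local homomorphism of ordinary rings which is essentially of finite type. Let $k$ be the residue field of $C$, and let $e$ be the minimal number of generators of $\Omega^1_{C/B_0}$.

We use the following standard estimate \cite[Section~25.3.6]{SAG}. If $K$ is an animated ring and $m\geq1$ is such that $\pi_iK=0$ for $0<i<m$, then $L_{\pi_0K/K}$ is $(m+1)$-connective with $\pi_{m+1}=\pi_mK$.

\begin{prop}\label{P:key}
\leavevmode
\begin{enumerate}
\item We have $\pi_iHH(C/B)\neq0$ for $0\leq i\leq e$.
\item If $C$ is not essentially smooth over $B_0$, then for every $j\geq0$ the map
$$
\pi_{e+2j}HH(C/B)\lra\pi_{e+2j}\bigl(k\otimes_CHH(C/B_0)\bigr)
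$$
is nonzero.
\item If $k$ has characteristic $p>0$ and $HH(C/B)$ is bounded, then $B=B_0$.
\item If $k$ has characteristic $0$, then $HH(C/B)$ is bounded if and only if $\pi_*(k\otimes_CL_{C/B})$ is finite-dimensional and lies in even degrees. In this case $L_{C/B}$ is a finite direct sum of even shifts of $C$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{}\label{P:model}
Let $D$ be the localization of $C\otimes_BC$ at the preimage of the maximal ideal of $C$. It is an augmented $C$-algebra with
$$
HH(C/B)=C\otimes_DC,\qquad L_{C/D}=L_{C/B}[1].
$$
Write $C$ as a quotient of a localization $B'$ of a polynomial ring over $B$ in finitely many variables. Let $D_0$ be the corresponding local ring of $C\otimes_BB'$. It is a Noetherian ring, flat over $C$, and it surjects onto $\pi_0D$. Since $C$ is almost perfect over $B'$, each $\pi_iD$ is finitely generated over $D_0$.

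Represent $D$ by a free simplicial $D_0$-algebra with no variables in degree $0$. We also write $D$ for its normalized chain complex, which can be used to compute derived tensor products. Under the shuffle product, $D$ is a graded-commutative differential graded algebra whose terms are flat over $C$. Its odd elements have square zero, and its elements of positive even degree have divided powers.

Let $D\langle Y\rangle\to C$ be an \emph{acyclic closure} \cite[Construction~6.3.1]{Av}. Thus $Y=\bigsqcup_{i\geq1}Y_i$, where $Y_i$ is a finite set of variables of degree $i$. They are exterior variables for odd $i$ and divided power variables for even $i$. They are chosen inductively so that $\partial Y_{i+1}$ minimally generates the $D_0$-module $\pi_i(N_i)$, where
$$
N_i:=\ker\bigl(D\langle Y_{\leq i}\rangle\to C\bigr)
$$
is $i$-connective. The complex $C\langle Y\rangle:=C\otimes_DD\langle Y\rangle$ represents $HH(C/B)$. Since $\Omega^1_{C/B_0}$ is the conormal module of $\pi_0D\to C$, the set $Y_1$ has $e$ elements.

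\begin{lem}\label{L:cycles}
Number the variables $y_1,y_2,\dots$ in order of increasing degree, and suppose that $y_1,\dots,y_r$ are odd. Then $\omega:=y_1\cdots y_r$ is a cycle of $C\langle Y\rangle$. If $z=y_{r+1}$ is even, then $\omega z^{(j)}$ is a cycle for every $j\geq0$. All of these cycles have nonzero classes in $\pi_*(k\otimes_CHH(C/B))$.
\end{lem}

\begin{proof}
In $C\langle Y\rangle$, the element $\partial y_i$ lies in the ideal $(y_1,\dots,y_{i-1})$. Indeed, it is zero if $y_i$ has degree $1$, and otherwise it is a polynomial of positive degree in the earlier variables. If those variables are odd, their product annihilates this ideal. By induction $\omega$ is a cycle, and $\partial(\omega z^{(j)})=\pm\omega\,\partial z\,z^{(j-1)}=0$.

It remains to show that $k\langle Y\rangle$ has zero differential. Set $F:=k\otimes_CD$. As complexes of flat $C$-modules, $D\langle Y_{\leq i}\rangle=C\oplus N_i$. So the kernel of $F\langle Y_{\leq i}\rangle\to k$ is $k\otimes_CN_i$. This complex is $i$-connective, and its $i$th homology is the reduction of $\pi_i(N_i)$ modulo the maximal ideal of $C$, which is minimally generated by $\partial Y_{i+1}$. Thus $F\langle Y\rangle$ is an acyclic closure of $k$ over $F$. The ring $F_0$ is Noetherian and local with residue field $k$, and each $\pi_iF$ is finitely generated over it. Under these hypotheses, Gulliksen's theorem \cite[Theorem~6.3.4]{Av} states that $k\otimes_FF\langle Y\rangle$ has zero differential.
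\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Statement (i) follows from Lemma~\ref{L:cycles} with $r\leq e$. For the other parts, let $K$ be the derived quotient of the animated ring $D$ by the $e$ elements $\partial Y_1$. Its underlying complex is $D\langle Y_1\rangle$, we have $\pi_0K=C$, and there is a transitivity triangle
\begin{equation}\label{E:K}
C^e[1]\lra L_{C/B}[1]\lra L_{C/K}.
\end{equation}

(ii) Suppose first that $Y_2$ is empty. Then $\pi_1K=0$, so $L_{C/K}$ is $3$-connective, and \eqref{E:K} gives $\pi_1(k\otimes_CL_{C/B})=0$. Since $L_{B_0/B}$ is $2$-connective, also $\pi_1(k\otimes_CL_{C/B_0})=0$. By the Jacobian criterion, $C$ is essentially smooth over $B_0$. Under the hypothesis of (ii) there is therefore a variable $z=y_{e+1}$ of degree $2$, and we have the cycles $y_1\cdots y_ez^{(j)}$.

Let $D'$ be defined like $D$, with $B_0$ in place of $B$. Then $D'=D\otimes_{B_0\otimes_BB_0}B_0$, so the fiber of $D\to D'$ is $2$-connective, as in Lemma~\ref{L:conn}. Represent $D'$ by a free simplicial extension of the model of $D$ with no variables in degree $0$. The map $D\langle Y_1\rangle\to D'\langle Y_1\rangle$ again has $2$-connective fiber, so it is bijective on $\pi_0$ and $\pi_1$. It follows that $D'\langle Y_{\leq2}\rangle$ can be continued to an acyclic closure $D'\langle Y'\rangle\to C$. On the subcomplex $C\langle Y_{\leq2}\rangle$, the map $HH(C/B)\to HH(C/B_0)$ is represented by the inclusion into $C\langle Y'\rangle$. By Lemma~\ref{L:cycles} for $D'$, the images of our cycles in $\pi_*(k\otimes_CHH(C/B_0))$ are nonzero.

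(iii) By Lemma~\ref{L:cycles} and boundedness, there are no even variables and only finitely many odd ones. Let $y$ be the last variable, and suppose that its degree is at least $3$. Let $F'\subset F\langle Y\rangle$ be the subalgebra generated over $F=k\otimes_CD$ by the other variables. Then $F\langle Y\rangle\simeq k$ is the cone of multiplication by the cycle $v:=\partial y$ on $F'$. The long exact sequence shows that multiplication by $v$ is injective on $\pi_*F'$. As $\pi_0F'=k$, we get $v^p\neq0$.

On the other hand, $v$ has positive even degree. It is a sum of commuting terms, each the product of an element of $F$ and a monomial in odd variables. A term with a nontrivial monomial has square zero. A term $a\in F$ satisfies $a^p=p!\,a^{(p)}=0$. Hence $v^p=0$, which is a contradiction.

Therefore $Y=Y_1$ and $K\simeq C$, so $L_{C/B}\simeq C^e$ by \eqref{E:K}. By (ii), $C$ is essentially smooth over $B_0$. The map $L_{C/B}\to L_{C/B_0}$ is then an equivalence, since both sides are concentrated in degree $0$. So $C\otimes_{B_0}L_{B_0/B}=0$. If $\pi_nB$ were the first nonzero higher homotopy group of $B$, this would give $\pi_0(C\otimes_{B_0}\pi_nB)=0$, contrary to Nakayama's lemma.

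(iv) Here $B$ is a $\mathbb Q$-algebra. Write $L=L_{C/B}$. The natural HKR decomposition for polynomial algebras in characteristic $0$ extends by sifted colimits to an equivalence
$$
HH(C/B)\simeq\bigoplus_{i\geq0}\Sym^i_C(L[1])
$$
(compare \cite[Section~3.5]{L}). The $i$th summand is $i$-connective. If the sum is bounded, then $\Sym^i_k(k\otimes_CL[1])=0$ for $i\gg0$. This means that $\pi_*(k\otimes_CL[1])$ is finite-dimensional and lies in odd degrees. Conversely, assume that this holds. The complex $L$ is connective with finitely generated homology, so it has a minimal free resolution. That resolution has finite rank and lies in even degrees. So $L$ is a finite sum of even shifts of $C$, and $HH(C/B)$ is an exterior algebra on finitely many generators.
\end{proof}

\section{The HKR isomorphism and its converse}

\subsection{}
We now prove Theorem~\ref{T:C}, with the notation of Section~\ref{P:localize}. By Proposition~\ref{P:local}, the base changes to $C$ of $\mcH^{\Rog}_{X/S}$, $\mcH^{\Ols}_{X/S}$, and $L^{\Gab}_{X/S}$ are $HH(C/B)$, $HH(C/B_0)$, and $L_{C/B}$. Smoothness can be tested after flat base change, so $f$ is log smooth at $x$ if and only if $C$ is essentially smooth over $B_0$. The two definitions of $e$ agree.

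\begin{proof}[Proof of Theorem~\ref{T:C}\rm(i)--(iv)]
(i) The implication (a)$\Rightarrow$(b) follows from the classical HKR theorem for $C/B_0$, as in \cite[Proposition~7.3]{O26}. Condition (b) implies (c) and (d), because $\Omega^i_{X/S,x}=0$ for $i>e$. If (a) fails, apply Proposition~\ref{P:key}(i) and (ii) to $B_0\to C$. They show that $\pi_iHH(C/B_0)\neq0$ for every $i\geq0$ with $i\equiv e\pmod 2$. So (c) and (d) fail.

(ii) Sufficiency follows from (i) and Theorem~\ref{T:B}(i). Conversely, if $\epsilon^{\Rog}$ is an isomorphism at $x$, then $HH(C/B)$ is bounded. So $f$ is log smooth at $x$ by Proposition~\ref{P:key}(ii). Both homology algebras at $x$ are then exterior algebras on their parts of degree $1$, where $c$ is bijective. Hence $c$ is an isomorphism at $x$, and $\nu(x)=\infty$.

(iii) Suppose first that $HH(C/B)$ is bounded. Then $f$ is log smooth at $x$, as above, and by (ii) we must show that $n=\nu(x)$ is infinite. Assume that it is finite. Then $k(x)$ has characteristic $0$ by Proposition~\ref{P:key}(iii), and Proposition~\ref{P:key}(iv) applies. The triangle
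$$
C\otimes_{B_0}L_{B_0/B}\lra L_{C/B}\lra\Omega^1_{C/B_0}
$$
gives
\begin{equation}\label{E:free}
\pi_{n+1}L_{C/B}\simeq C\otimes_{B_0}E_n\neq0.
\end{equation}
So $x$ is exceptional, contrary to the hypothesis. This proves the second assertion.

For the first, suppose that $J$ is bounded. If $f$ is log smooth at $x$, then $HH(C/B_0)$ is bounded. So is $HH(C/B)$, and we have just seen that this forces $\nu(x)=\infty$. It remains to show that $J$ is unbounded if $f$ is not log smooth at $x$ and $n=\nu(x)$ is finite.

Let $k$ be the residue field of $C$. Choose $\xi\in E_n=\pi_{n+2}I$ and a $B_0$-linear map $E_n\to k$ sending $\xi$ to $1$. Since $I$ is $(n+2)$-connective, these define maps of $H$-modules
$$
H[n+2]\lra I\lra k[n+2]
$$
whose composite is the shift of the unit $H\to k$. Tensor over $H$ with $HH(C/B)$, and use \eqref{E:J} and the map $HH(C/B_0)\otimes_{B_0}k\to HH(C/B_0)\otimes_Ck$. We find that the natural map
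$$
HH(C/B)[n+2]\lra\bigl(k\otimes_CHH(C/B_0)\bigr)[n+2]
$$
factors through $J$. By Proposition~\ref{P:key}(ii), $\pi_{n+2+e+2j}J\neq0$ for all $j\geq0$.

(iv) If $x$ is exceptional, then $HH(C/B)$ is bounded by Proposition~\ref{P:key}(iv). Hence $f$ is log smooth at $x$, and $HH(C/B_0)$ is bounded too. If $\nu(x)$ were infinite, then $L_{C/B}=L_{C/B_0}$ would be a free module in degree $0$, which the definition excludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}\rm(v)]
Suppose that $f$ is exact and that $x$ is exceptional, and let $n=\nu(x)<\infty$. The homology modules of $L_{C/B}$ are free, and $B_0\to C$ is faithfully flat. So by \eqref{E:free}, the module $E_n$ is free and nonzero.

We return to the unlocalized ring $B$. Let $s=f(x)$, and let $w'$ be a generic point of the fiber $W_s$ which specializes to $w$. Then $\pi_nB$ is free and nonzero at $w'$. By flatness, $w'$ is the image of a point of $U$. Since $U\to W$ and $U\to X$ are strict, $W\to S$ is exact at $w'$.

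Replace $R$ by its local ring at $s$, with maximal ideal $\mathfrak m$. Invert the elements of $Q$ and $P$ which are units at $s$ and $w'$, respectively. This only localizes $B$, and exactness now says that $P\cap Q^{\gp}=Q$. For $g\in G$, let $P^{(g)}\subset P$ be the preimage of $g$. The ring $\pi_*B$ is $G$-graded, with
$$
(\pi_iB)^{(g)}=\Tor_i^{\Z[Q]}\bigl(R,\Z[P^{(g)}]\bigr).
$$
In particular, $B_0^{(0)}=R$ and $(\pi_nB)^{(0)}=0$. We need two observations.

First, \emph{a nonzero homogeneous element of a graded $B_0$-module remains nonzero at $w'$}. Indeed, let $b\in B_0^{(g)}$ be invertible at $w'$. Then some $p\in P^{(g)}$ is invertible at $w'$, and so is a unit of $P$. The element $bp^{-1}$ lies in $R\setminus\mathfrak m$, so $b$ is a unit. Thus every proper homogeneous ideal vanishes at $w'$. The observation follows by applying this to annihilators.

Second, \emph{$B_0^{(g)}\neq0$ for every $g\in G$}. Let $Q^+$ be the set of nonunits of $Q$. Any nonunit $p\in P$ is nilpotent in the Artinian ring $\mls O_{W_s,w'}$, and hence in $B_0/\mathfrak mB_0$ by the first observation. Monomials outside $Q^++P$ are nonzero in this quotient, since $Q^*$ acts freely on them. So a positive multiple of $p$ lies in $Q^++P$. It follows that every extremal ray of the cone of $P/P^*$ is spanned by the image of an element of $Q^+$. Hence every element of $P$ has a positive multiple in $Q+P^*$. The image of $P$ in $G$ is therefore a group, and so is all of $G$. Translation by an element of $P^{(-g)}$ identifies $P^{(g)}$ with a nonempty ideal of $Q$. Thus $\Z[P^{(g)}]$ is a faithful finitely generated $\Z[Q]$-module, and its base change to $R$ is nonzero.

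Now choose $\xi\in(\pi_nB)^{(g)}$ which is part of a basis at $w'$, and choose a nonzero $b\in B_0^{(-g)}$. By the first observation, $b$ is nonzero at $w'$, so $b\xi\neq0$. But $b\xi$ lies in $(\pi_nB)^{(0)}=0$, which is a contradiction.
\end{proof}

\section{Examples}

\begin{example}\label{E:blowup}
The following is the standard example of a log \'etale morphism with nonzero Gabber complex (compare \cite[Section~7]{O05} and \cite[Example~4.9]{BLPO}). Let $S$ be the log point over a field $k$ with $Q=\N^2$. Let $P=\N^2$, write $k[P]=k[u,v]$, and send the generators of $Q$ to $u$ and $uv$. Then $X=W=\Sp(k[v])$ is a chart of a log blowup of $S$, so $\mcH^{\Ols}_{X/S}=\mls O_X$. The ring $B$ is the derived quotient of $k[v]$ by the element $0$. Hence $\nu=1$ everywhere and $L^{\Gab}_{X/S}=\mls O_X[2]$.

If $k$ has characteristic $0$, every point is exceptional and $\mcH^{\Rog}_{X/S}\simeq\mls O_X\oplus\mls O_X[3]$. In positive characteristic, $\mcH^{\Rog}_{X/S}$ is unbounded by Theorem~\ref{T:C}(iii).
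\end{example}

\begin{example}
We prove Theorem~\ref{T:B}(iv). Fix a field $k$, a prime $\ell$ invertible in $k$, and an integer $n\geq1$. Let $P$ be the free monoid on variables $x_\sigma$ indexed by the nonempty subsets $\sigma\subset[n]=\{0,\dots,n\}$. Grade $N:=k[P]$ by $\Z/\ell$, giving $x_\sigma$ the degree $(-1)^{|\sigma|}$. Let $Q\subset P$ be the submonoid of degree $0$. It is fs and contains $\ell P$, and $P^{\gp}/Q^{\gp}=\Z/\ell$.

For $\rho\subset[n]$, set
$$
m_\rho:=\prod_{\sigma\cap\rho\neq\emptyset}x_\sigma.
$$
This is the least common multiple of the monomials $m_i:=m_{\{i\}}$ for $i\in\rho$. Its degree is
$$
\sum_{\sigma\subset[n]}(-1)^{|\sigma|}-\sum_{\sigma\subset[n]\setminus\rho}(-1)^{|\sigma|}=
\begin{cases}0&\text{if }\rho\neq[n],\\-1&\text{if }\rho=[n].\end{cases}
$$
In particular, $m_i\in k[Q]$. Set
$$
R:=k[Q]/(m_0,\dots,m_n),\qquad A:=N/(m_0,\dots,m_n).
$$
The ring $A$ is reduced since the $m_i$ are squarefree, and $R$ is its part of degree $0$. The chart $(R,Q)\to(A,P)$ defines a finite Kummer log \'etale morphism $X\to S$ with $X=W$.

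Let $\mathcal T$ be the Taylor resolution of $A$ over $N$ \cite[Exercise~17.11]{E}. It has length $n+1$, and $\mathcal T_j$ is free with one generator of degree $\deg m_\rho$ for each subset $\rho$ with $j$ elements. Its part $\mathcal T^{(0)}$ of degree $0$ resolves $R$ over $k[Q]$. For $j\leq n$, the module $\mathcal T_j^{(0)}$ is free, and its base change to $N$ is $\mathcal T_j$. The last term is $\mathcal T_{n+1}^{(0)}=N^{(1)}\subset N=\mathcal T_{n+1}$. Therefore
$$
\Tor_i^{k[Q]}(R,N)=0\quad\text{for }0<i<n,\qquad\Tor_n^{k[Q]}(R,N)\simeq N/N^{(1)}N.
$$
The last module is nonzero at the origin $x$, so $\nu(x)=n$.

Here $\mcH^{\Ols}_{X/S}=\mls O_X$. By Theorem~\ref{T:B}(i), the module $\pi_i\mcH^{\Rog}_{X/S,x}$ vanishes for $0<i<n+2$ and is nonzero for $i=n+2$. Kummer morphisms are exact, so by Theorem~\ref{T:C} it is nonzero for infinitely many $i$, in every characteristic. In particular, no fixed finite range of degrees detects whether $c$ is an isomorphism.
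\end{example}

\end{document}
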